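\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\bdd}{\partial}

\begin{document}

\title{The genus three Schoenflies theorem without reimbedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scharlemann proved that a $3$-sphere with a genus $3$ embedding in $S^4$ bounds a $4$-ball on each side. We give a short proof in which nothing is reimbedded. The $3$-handles of one complementary component are removed directly, using Property R and Haken's lemma.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

The Schoenflies Conjecture predicts that both closed complementary components of a PL $3$-sphere $M\subset S^4$ are PL $4$-balls. One can position $M$ so that the equator of $S^4$ meets it in a Heegaard surface, and then try to work upward in the genus of that surface. Scharlemann settled genus $2$ in \cite{Sch1} and genus $3$ in \cite{Sch2}. We give a simpler proof of the genus $3$ result (Theorem \ref{thm:main}), for which \cite{Sch2} has the only earlier proof known to us.

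In genus $3$, a complementary component $X$ can be built with at most one $1$-handle, so Property R would finish the job if there were no $3$-handles. Scharlemann overcomes this obstacle by repeatedly reimbedding one side or the other in $S^4$. Each reimbedding of the middle level must be extended both upward and downward. This takes his Prairie-Dog, Torus Unknotting and Tube Straightening Lemmas, and a long case analysis then shows that these moves suffice.

Here we forget the ambient $4$-sphere. The upper half of $X$ is a $4$-dimensional handlebody, so it is determined by its boundary and may be taken apart in any convenient way. About the lower half we remember only that it is $B^4$ or $S^1\times B^3$. The proof is an induction on genus that looks only at the first two compressions of the middle surface. It has three ingredients:
\begin{itemize}
\item An algebraically cancelling pair of a $2$-handle and a $3$-handle does not change $B^4$ or $S^1\times B^3$ (Proposition \ref{prop:cancel}).
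\item If the middle level of $X$ is a boundary sum of knot exteriors, the upper half contributes only $2$-handles (Proposition \ref{prop:elem}).
\item In the one configuration left over, the first two compressions can be exchanged (Lemma \ref{lemma:exchange}).
\end{itemize}

No result of \cite{Sch1} or \cite{Sch2} is assumed, but several ideas come from \cite{Sch2}, whose arXiv numbering we follow. Corollary \ref{cor:R} and Lemma \ref{lemma:water} appear there. Section \ref{sec:pairs} extends his treatment of Heegaard unions, and trades meridian disks for $2$-handles as one does for trisections \cite{GK}. The passage from a reducible handle addition to a non-separating sphere in a $0$-surgery is from his Lemma 6.1, and our use of Jaco's lemma is modelled on his Lemma 7.5. Relatives of Proposition \ref{prop:cancel} include his Propositions 2.4 and 2.5, as well as \cite[Proposition 3.2]{GST} and \cite[Corollary 1.3]{HL}.

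Manifolds are orientable and PL, which in these dimensions is equivalent to smooth. A regular neighborhood is written $\eta(\cdot)$, and $A|D$ is the result of cutting $A$ along a disk $D$. The two copies of $D$ in its boundary are the \emph{scars}. These classical facts are used freely:
\begin{itemize}
\item The closed complement of a $4$-ball in $S^4$ is a $4$-ball.
\item Both sides of a closed connected surface in $S^3$ are irreducible.
\item A connected irreducible $3$-manifold with a compressible torus boundary component is a solid torus.
\item Each connected summand of $\#_r(S^1\times S^2)$ has the form $\#_s(S^1\times S^2)$, where $s=0$ means $S^3$.
\end{itemize}

\section{Property R and handle cancellation}

We need Property R in both $S^3$ and $S^1\times S^2$.

\begin{thm}[Property R]\label{thm:R}
\mbox{}
\begin{enumerate}
\item The $0$-surgery $S^3_0(K)$ on a non-trivial knot $K\subset S^3$ is irreducible. In particular, no Dehn surgery on $K$ gives $S^1\times S^2$.
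\item If $0$-surgery on a null-homologous knot $K\subset S^1\times S^2$ contains a non-separating sphere, then $K$ lies in a ball.
\end{enumerate}
\end{thm}

Part (1) is Gabai's \cite[Corollary 8.3]{Ga}. For (2), \cite[Theorem 1.1]{Ni} says that if the complement of a non-trivial null-homotopic knot in a closed $3$-manifold has no $S^1\times S^2$ summand, then neither does its $0$-surgery. So our $K$ misses a non-separating sphere. It therefore lies in $S^2\times I$, and hence in a ball. (Ni notes that this case follows easily from earlier work of Gabai and Lackenby.)

A \emph{$4$-dimensional handlebody} of genus $r\geq0$ is a copy of $\natural_r(S^1\times B^3)$.

\begin{thm}[Laudenbach--Po\'enaru \cite{LP}]\label{thm:LP}
A homeomorphism between the boundaries of two $4$-dimensional handlebodies extends to a homeomorphism of the handlebodies.
\end{thm}

\begin{cor}\label{cor:R}
If $X$ is $S^1\times B^3$ with one $2$-handle attached and $\bdd X\cong S^3$, then $X\cong B^4$.
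\end{cor}

\begin{proof}
Cap off $X$ with a $4$-ball. The cap and the $2$-handle form the trace of a knot surgery that yields $S^1\times S^2$. By Theorem \ref{thm:R}(1) this trace is $S^2\times D^2$. By Theorem \ref{thm:LP} the capped manifold is $S^4$, so $X$ is a ball.
\end{proof}

\begin{prop}\label{prop:cancel}
Let $W$ be $B^4$ or $S^1\times B^3$. Attach a $2$-handle $h^2$ along a $0$-framed null-homologous knot $K\subset\bdd W$. Then attach a $3$-handle $h^3$ along a sphere $S$ that meets the belt circle of $h^2$ algebraically once. The result $W'$ is homeomorphic to $W$.
\end{prop}

\begin{proof}
The sphere $S$ is non-separating. So $K$ lies in a ball, by Theorem \ref{thm:R}(2) if $W=S^1\times B^3$ and trivially otherwise. Thus $\bdd(W\cup h^2)=\bdd W\,\#\,S^3_0(K)$. Collapsing the first summand maps $S$ to a singular sphere in $S^3_0(K)$ that meets the belt circle algebraically once. By the sphere theorem $S^3_0(K)$ is reducible, so $K$ is trivial and
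$$W\cup h^2\cong W\,\natural\,(S^2\times D^2).$$

Since $S$ is non-separating in $\bdd W\,\#\,(S^1\times S^2)$, we have $\bdd W'\cong\bdd W$. Cap off $W'$ with a copy $V$ of $W$. Then $h^3\cup V$ is a $4$-dimensional handlebody, so by Theorem \ref{thm:LP} the closed manifold $W'\cup V$ does not depend on $S$. Comparing with the choice $S=S^2\times\{*\}$ shows that it is the double of $W$.

If $W=B^4$, then $W'$ is the complement of a ball in $S^4$ and we are done. Otherwise $W'\cup V\cong S^1\times S^3$. The inclusion $W\subset W'$ is a homology equivalence, so
$$H_1(W'\cup V,V)\cong H_1(W',\bdd W')\cong H^3(W')=0.$$
Hence the core circle of $V$ generates $H_1(S^1\times S^3)=\pi_1(S^1\times S^3)$. Homotopic circles in a $4$-manifold are isotopic, so this core is isotopic to $S^1\times\{*\}$. Its exterior $W'$ is therefore $S^1\times B^3$.
\end{proof}

\section{Gluing along submanifolds of $S^3$}\label{sec:pairs}

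\begin{defin}
A \emph{pair} $(A,H)$ of genus $g$ consists of a compact $3$-manifold $A\subset S^3$ whose boundary $F$ is connected of genus $g$, and an abstract handlebody $H$ with $\bdd H=F$, such that
$$A\cup_F H\cong\#_r(S^1\times S^2)$$
for some $r$. Its \emph{defect} is $d=g-r$. Its \emph{filling} is the $4$-dimensional handlebody $Z$ with $\bdd Z=A\cup H$.
\end{defin}

The defect is non-negative, because $H_1(A)\cong\mathbb Z^g$ maps onto $H_1(A\cup H)$. Given a $4$-manifold $W$ and any embedding $A\subset\bdd W$, we can form $W\cup_A Z$. By Theorem \ref{thm:LP}, the result does not depend on which filling is used. There are two ways to simplify it.

\begin{lemma}\label{lemma:collar}
Let $E$ be a union of disjoint properly embedded disks in $H$, and let $Q=A\cup\eta(E)\subset\bdd Z$. Then $W_E=W\cup_{A\times\{0\}}(Q\times I)$ is $W$ with a $2$-handle attached along each component of $\bdd E$, framed by $F$, and
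$$W\cup_A Z\cong W_E\cup_{Q\times\{1\}}Z.$$
\end{lemma}

\begin{proof}
The piece $A\times I$ is a collar on part of $\bdd W$, and the components of $\eta(E)\times I$ are the $2$-handles. Seen from $Z$, all of $Q\times I$ is a collar on part of the boundary, and can be absorbed into $Z$.
\end{proof}

\begin{lemma}\label{lemma:cut}
Suppose an essential curve in $F$ bounds disks $D\subset A$ and $E\subset H$. Then $(A|D,H|E)$ consists of one or two pairs, each of genus less than $g$, with total defect $d$. If $Z'$ is the disjoint union of their fillings, then $W\cup_AZ\cong W\cup_{A|D}Z'$ for some embedding $A|D\subset\bdd W$.
\end{lemma}

\begin{proof}
Cut $A\cup H$ along the sphere $S=D\cup E$ and cap off with two balls. Each cap meets $A|D$ in a scar, so we may absorb the caps into $A|D$ and identify the result with $(A|D)\cup(H|E)$. Its components are summands of $A\cup H$, so we do obtain pairs. If the curve is non-separating, both $g$ and $r$ drop by one. If it separates, each of $g$ and $r$ is the sum of its values on the two pieces.

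We may take $Z=Z'\cup(B^3\times I)$, where the $1$-handle $B^3\times I$ joins the caps and $\bdd B^3\times I=\eta(S)$. This handle meets $W$ in the $3$-ball $D\times I$, so gluing it on first leaves $W$ unchanged up to homeomorphism. What remains is to glue on $Z'$ along the union of $A|D$ and the caps.
\end{proof}

Call $A$ \emph{elementary} if some sequence of compressions into $A$, possibly empty, turns $F$ into a union of tori and spheres. This is automatic if $g\leq1$, or if $g=2$ and $F$ compresses in $A$.

We use Haken's lemma in the following form: \emph{if a $3$-manifold with a Heegaard splitting into compression bodies contains a non-separating sphere, then it contains one that meets the splitting surface in a single circle.} Indeed, \cite[Lemma 1.1]{CG} converts the given sphere, by isotopy and surgery along disks, into spheres that each meet the surface in one circle. These moves preserve the mod $2$ homology class, so one of the new spheres is non-separating.

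\begin{prop}\label{prop:elem}
Let $(A,H)$ be a pair of defect $d$ with $A$ elementary. For any $W$ and any embedding $A\subset\bdd W$, the manifold $W\cup_AZ$ is $W$ with $d$ $2$-handles attached.
\end{prop}

\begin{proof}
We induct on $r$. If $r=0$, apply Lemma \ref{lemma:collar} to $g=d$ disks that cut $H$ into a ball. Then $Z$ is a $4$-ball and $Q$ is a $3$-ball, so $W\cup_AZ\cong W_E$.

Suppose $r>0$, and put $P=A\cup H$. Compress $F$ into $A$ down to tori and spheres, and continue as far as possible. This gives $A=A_0\cup C$, where $C$ is a compression body with $\bdd_+C=F$, and $\bdd_-C=\bdd A_0$ is a possibly empty union of tori that are incompressible in $A_0$. Since $S^3-A_0$ is connected, each component of $A_0$ has connected boundary, and so is the exterior of a non-trivial knot.

Choose a non-separating sphere $S\subset P$ that meets $\bdd A_0$ transversally in as few circles as possible. None of the circles is inessential in $\bdd A_0$. Otherwise surgery on $S$ along an innermost disk of $\bdd A_0$ would give two spheres with fewer circles, one of them non-separating.

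So if there are any circles, an innermost disk $\delta\subset S$ compresses the boundary of a component $A_1$ of $A_0$ from the outside. Then $A_1\cup\eta(\delta)$ is a once-punctured Dehn filling of $A_1$. That Dehn filling is a summand of $P$ with cyclic first homology. It is not $S^1\times S^2$, by Theorem \ref{thm:R}(1), so it is $S^3$. Thus $A_1\cup\eta(\delta)$ is a ball, disjoint from the rest of $A_0$. Pushing $S$ out of this ball reduces the number of circles, a contradiction.

Therefore $S$ misses $\bdd A_0$. Every sphere in $A_0$ separates, so $S$ lies in $C\cup_FH$. Haken's lemma now provides a non-separating sphere $D\cup E$, where $D\subset C$ and $E\subset H$ are disks. Their common boundary is non-separating in $F$, since $H_1(F)$ maps onto $H_1(C\cup H)$. As $C|D$ is again a compression body, $A|D=A_0\cup(C|D)$ is elementary. Lemma \ref{lemma:cut} lowers $r$ without changing $d$, which completes the induction.
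\end{proof}

\section{Handlebody structure from a critical level embedding}

Write $S^4$ as $S^3\times[-1,1]$ with a $4$-ball added at each end. A $3$-sphere $M\subset S^3\times(-1,1)$ is a \emph{critical level embedding} if it is built from handles lying in distinct levels, joined by vertical collars. So between handle levels $M$ is the product of a closed surface with an interval. At a handle level this surface is surgered along a handle $D^j\times D^{3-j}\subset S^3$ that meets it exactly in $\bdd D^j\times D^{3-j}$. The embedding is \emph{rectified} if the index $j$ never decreases with height, with $j\leq1$ below level $0$ and $j\geq2$ above it. Every $M$ can be isotoped to such a position \cite{KL}.

Level $0$ then splits $M$ into handlebodies $H^-$ and $H^+$ along a surface $F\subset S^3$. The genus $g$ of $F$ is the \emph{genus} of the embedding. Let $X$ be either closed complementary component of $M$. Level $0$ splits it into a lower half $X^-$ and an upper half $X^+$. These meet along one side $A$ of $F$ in $S^3$, and $\bdd X^\pm=A\cup H^\pm$.

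\begin{lemma}\label{lemma:water}
$X^-$ and $X^+$ are $4$-dimensional handlebodies whose genera add up to $g$. Hence $(A,H^+)$ is a pair with filling $X^+$, and its defect is the genus of $X^-$.
\end{lemma}

\begin{proof}
Watch the part of $X$ below a rising level. When the level passes a $j$-handle $h$ of $M$, the cross-section of $X$ either loses $h$ or gains it. In the first case the part below changes only by a collar. In the second it acquires the $4$-dimensional $j$-handle $h\times I$. So $X^-$ is made of $0$- and $1$-handles. It is connected, because the connected hypersurface $H^-$ cuts the lower hemisphere into just two pieces. Reversing the height gives the same conclusion for $X^+$.

By Alexander duality $X$ is acyclic, so the Mayer--Vietoris sequence gives $H_1(X^-)\oplus H_1(X^+)\cong H_1(A)\cong\mathbb Z^g$.
\end{proof}

We retain just one more feature of the embedding. A \emph{surgery sequence} for $F=F_0\subset S^3$ is a list of disks $D_1,\dots,D_n\subset S^3$ such that $D_i\cap F_{i-1}=\bdd D_i$, the surface $F_i$ is obtained from $F_{i-1}$ by surgery along $D_i$, and $F_n$ is a union of spheres. The curves $\bdd D_i$ are allowed to be inessential. The abstract trace of these surgeries, with the final spheres capped off, is a handlebody bounded by $F$.

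\begin{defin}
A surgery sequence \emph{realizes} $H$ if its capped trace is homeomorphic to $H$ rel $F$. A pair $(A,H)$ is \emph{ambient} if some surgery sequence realizes $H$.
\end{defin}

The cores of the $2$-handles of $M$ show that $(A,H^+)$ is ambient.

\begin{lemma}\label{lemma:seq}
Suppose $D_1,\dots,D_n$ realizes $H$, and let $E\subset H$ be the disk with $\bdd E=\bdd D_1$ given by the first surgery.
\begin{enumerate}
\item Each component of $F_1$ has a surgery sequence that realizes the corresponding component of $H|E$.
\item If an isotopy of $(S^3,F_1)$ moves $D_2$ off $\eta(D_1)$, then the first two surgeries can be exchanged without changing $H$ or $n$.
\item Suppose $n$ is minimal among sequences realizing $H$. If every closed complementary region of $F_{i-1}$ is irreducible, then $\bdd D_i$ is essential in $F_{i-1}$. In particular this holds when $F_{i-1}$ is connected.
\end{enumerate}
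\end{lemma}

\begin{proof}
For (1), keep only the disks attached to the given component and its descendants. For (2), apply the isotopy to all of $D_2,\dots,D_n$. This does not change the trace, and the first two surgeries are now disjoint.

For (3), suppose $\bdd D_i$ is inessential. By irreducibility $D_i$ is parallel into $F_{i-1}$, so $F_i$ consists of a sphere and an isotopic copy of $F_{i-1}$. Delete $D_i$ and all later disks attached to that sphere or its descendants, and carry the remaining later disks back by the isotopy. The deleted part of the capped trace is a $2$-handle together with a ball that cancels it. So we have a shorter sequence realizing $H$.
\end{proof}

\section{Exchanging two compressions}

Jaco's handle addition lemma \cite{Ja} says the following. \emph{Let $A$ be an irreducible $3$-manifold with compressible boundary, and let $c\subset\bdd A$ be a simple closed curve such that $\bdd A-c$ is incompressible in $A$. Then attaching a $2$-handle along $c$ gives a manifold with incompressible boundary.}

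\begin{lemma}[Exchange Lemma]\label{lemma:exchange}
Let a connected genus $3$ surface $F$ divide $S^3$ into $A$ and $B$, and suppose $F$ compresses in $A$. Let $D_1\subset B$ be a separating compressing disk for which $Q=A\cup\eta(D_1)$ is irreducible. Then any compressing disk $D\subset Q$ for $\bdd Q$ can be properly isotoped in $Q$ to miss $\eta(D_1)$.
\end{lemma}

\begin{proof}
The boundary of $Q$ consists of a torus $T$ and a genus $2$ surface $G$, joined by the cocore arc $\alpha$ of $\eta(D_1)$. It suffices to move $D$ off $\alpha$. Since $Q$ is not a solid torus, $T$ is incompressible in $Q$, and so $\bdd D\subset G$.

By Jaco's lemma, $F-\bdd D_1$ has a compressing disk $J\subset A$. Its boundary is not parallel to $\bdd D_1$, for then $Q$ would contain a sphere meeting $\alpha$ once. So $J$ is a compressing disk for $G$ that misses $\alpha$. If $J$ cuts a solid torus off $Q$, that solid torus misses $T\cup\alpha$. In this case replace $J$ by a meridian disk of the solid torus that misses the scar. Now $Q|J$ is irreducible, is bounded by tori, and has no solid torus component. So its boundary is incompressible. Call the scars $J_+$ and $J_-$.

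Isotope $D$ to minimize $|\bdd D\cap\bdd J|$, and use irreducibility to remove all circles of $D\cap J$. A standard count (cf.\ \cite[Section 4]{GST}) shows that no arcs remain. Suppose otherwise. An outermost arc in $D$ cuts off a disk in $Q|J$, bounded by an arc in one scar, say $J_+$, and an arc $\gamma\subset\bdd D$. By incompressibility, $\gamma$ cuts a disk $\Delta$ off $\bdd(Q|J)-\operatorname{int}J_+$. There are no bigons between $\bdd D$ and $\bdd J$, so $\Delta$ contains $J_-$. For the same reason, no arc of $\bdd D$ in the annulus $\Delta-\operatorname{int}J_-$ has both ends on $\bdd J_-$. Every arc leaving $\bdd J_-$ therefore ends on $\bdd J_+$, and $\gamma$ contributes two further ends on $\bdd J_+$. This is impossible, since the two scars carry equally many ends.

So $D$ lies in $Q|J$, where it is parallel to a disk $\Delta'\subset\bdd(Q|J)-T$. If $\Delta'$ contains the point $\alpha\cap G$, push a finger of $\bdd D$ across that point, along a path in $\Delta'$ that avoids the scars. Now $\Delta'$ misses $\alpha$, and so does $D$ once it is pushed close to $\Delta'$.
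\end{proof}

\section{The genus $3$ Schoenflies Conjecture}

The preceding sections combine to give the conclusion of Proposition \ref{prop:elem} for the remaining pairs that we need.

\begin{prop}\label{prop:main}
Let $(A,H)$ be an ambient pair of genus $g\leq3$ and defect $d\leq1$, with filling $Z$, and let $B$ be the closed complement of $A$ in $S^3$. If $g=3$, assume that $F=\bdd A$ compresses in $A$ and that $B$ is not elementary. Let $W$ be $B^4$ or $S^1\times B^3$. Then for any embedding $A\subset\bdd W$, the manifold $W\cup_AZ$ is $W$ with $d$ $2$-handles attached.
\end{prop}

\begin{proof}
We induct on $g$. For $g\leq1$, Proposition \ref{prop:elem} applies. For $g\geq2$, take a shortest surgery sequence $D_1,D_2,\dots$ realizing $H$. By Lemma \ref{lemma:seq}(3) the curve $c=\bdd D_1$ is essential in $F$. Let $E\subset H$ be the disk it bounds.

\medskip
\noindent{\bf Case 1:} $D_1\subset A$.
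\medskip

By Lemmas \ref{lemma:cut} and \ref{lemma:seq}(1), $W\cup_AZ$ is obtained by gluing to $W$ the fillings of one or two ambient pairs of smaller genus and total defect $d$. If there are two, one has defect $0$, and we glue its filling on first. By induction this leaves $W$ unchanged. The inductive hypothesis then applies to the remaining pair.

\medskip

In the other cases $D_1\subset B$. We identify $Q=A\cup\eta(D_1)\subset S^3$ with $A\cup\eta(E)\subset\bdd Z$, so that $\bdd Q=F_1$. Lemma \ref{lemma:collar} gives
$$W\cup_AZ\cong W_E\cup_QZ,$$
where $W_E$ is $W$ with one $2$-handle attached along $c$.

\medskip
\noindent{\bf Case 2:} $D_1\subset B$ and $c$ is non-separating.
\medskip

Here $(Q,H|E)$ is a pair of genus $g-1$ and defect $d-1$, with filling $Z$. By Proposition \ref{prop:elem}, applied to $W_E$, it is enough to see that $Q$ is elementary. This is automatic if $g=2$. If $g=3$, then $D_2$ is a compressing disk for the genus $2$ surface $F_1$, by Lemma \ref{lemma:seq}(3). It does not lie in $B|D_1$, because $B$ is not elementary. So it lies in $Q$, and $Q$ is elementary.

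\medskip
\noindent{\bf Case 3:} $D_1\subset B$, $c$ is separating, and $Q$ is reducible.
\medskip

Let $B'$ and $B''$ be the components of $B|D_1$, and let $A'$ and $A''$ be their respective closed complements in $S^3$. A reducing sphere $S\subset Q$ separates $B'$ from $B''$. Hence $S$ meets the cocore arc $\alpha$ of $\eta(D_1)$ algebraically once, and cutting $Q$ along $S$ and capping off gives $A'\sqcup A''$. Writing $H|E=H'\sqcup H''$, we get
$$A\cup H=(A'\cup H')\,\#\,(A''\cup H'').$$
So $(A',H')$ and $(A'',H'')$ are pairs of smaller genus and total defect $d$. They are ambient by Lemma \ref{lemma:seq}(1).

We may take $Z$ to be the union of their fillings $Z',Z''$ and a $1$-handle $B^3\times I$ with $\bdd B^3\times I=\eta(S)$. Glue $B^3\times I$ to $W_E$ first. It is attached as a $3$-handle along $S\subset Q\times\{1\}$. The belt circle $\bdd(\alpha\times I)$ of the $2$-handle meets $Q\times\{1\}$ in $\alpha\times\{1\}$, so it meets $S$ algebraically once. Moreover $c$ bounds a subsurface of $F\subset\bdd W$, so it is null-homologous and $0$-framed. By Proposition \ref{prop:cancel}, $W_E\cup(B^3\times I)\cong W$.

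It remains to glue on $Z'$ and $Z''$ along disjoint copies of $A'$ and $A''$. We finish by induction, as in Case 1.

\medskip
\noindent{\bf Case 4:} $D_1\subset B$, $c$ is separating, and $Q$ is irreducible.
\medskip

All three complementary regions of $F_1$ are irreducible, so $D_2$ is a compressing disk for $F_1$ by Lemma \ref{lemma:seq}(3).

Suppose $\bdd D_2$ lies on a torus component of $F_1$. Since $Q$ is not a solid torus, $D_2\subset B|D_1$. Slide $\bdd D_2$ off the scar of $D_1$ and exchange the two surgeries, by Lemma \ref{lemma:seq}(2). Surgery on $F$ along $D_2$ gives a connected surface in which $c$ is inessential. The new sequence is still a shortest one, so this contradicts Lemma \ref{lemma:seq}(3).

Hence $g=3$ and $D_2$ compresses the genus $2$ component of $F_1$. Since $B$ is not elementary, $D_2\subset Q$. By Lemmas \ref{lemma:exchange} and \ref{lemma:seq}(2) we may exchange $D_1$ and $D_2$. The new sequence begins with a disk in $A$, so Case 1 applies.
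\end{proof}

\begin{thm}[Scharlemann]\label{thm:main}
If $M\subset S^4$ is a rectified critical level embedding of $S^3$ of genus $g\leq3$, then both closed complementary components of $M$ are $4$-balls.
\end{thm}

\begin{proof}
Name the two sides $A$ and $B$ of the middle surface $F\subset S^3$ as follows. If either side is elementary, let $A$ be such a side. Otherwise let $A$ be a side in which $F$ compresses. There is one, since no closed surface of positive genus in $S^3$ is incompressible.

Let $X=X^-\cup_AX^+$ be the closed complementary component of $M$ that contains $A$. By Lemma \ref{lemma:water} the genera of $X^-$ and $X^+$ add up to at most $3$. After reversing the height if necessary, $X^-$ has genus $d\leq1$. Then $(A,H^+)$ is an ambient pair of defect $d$ with filling $X^+$.

Apply Proposition \ref{prop:elem} if $A$ is elementary, and Proposition \ref{prop:main} if it is not. Either way, $X$ is $X^-$ with $d$ $2$-handles attached. If $d=0$ this says $X\cong B^4$, and if $d=1$ then $X\cong B^4$ by Corollary \ref{cor:R}. The other component is the closed complement of a $4$-ball in $S^4$, so it too is a $4$-ball.
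\end{proof}

This is \cite[Corollary 8.2]{Sch2}. It also gives \cite[Theorem 8.1]{Sch2}, with an empty series of reimbeddings.

\end{document}
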